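\documentclass{amsart}

\usepackage{amssymb,amsmath,mathrsfs,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Memb}{\mathrm{Memb}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathbb{F}}

\numberwithin{equation}{section}

\begin{document}

\title{Variety membership for finite inverse semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the complexity of testing whether a finite inverse semigroup lies in the variety generated by another one. The problem is PSPACE-complete, and it remains so if the generator is a fixed symmetric inverse monoid of degree at least 29. For a fixed combinatorial generator, the problem is NP-complete if the variety contains the 6-element Brandt monoid and is solvable in polynomial time otherwise. The case of the Brandt monoid itself answers a question of Jackson.
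\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
The \emph{variety} $\var S$ generated by an algebra $S$ consists of the algebras of the same type that satisfy all identities of $S$. For a finite algebra $S$, the \emph{variety membership problem} $\Memb(S)$ asks whether a finite algebra $T$, given by its operation tables, lies in $\var S$. Doubly exponential time suffices to answer this, even if $S$ is part of the input \cite{BS00}, and Kozik \cite{Koz09} found an algebra $S$ whose problem is 2-EXPTIME-complete.

At the other extreme, $\Memb(S)$ is solvable in polynomial time whenever $S$ has a finite identity basis. By the Oates--Powell theorem \cite{OP64}, this covers all finite groups. Semigroups behave differently. Jackson and McKenzie \cite{JM06} constructed the first finite semigroup with an NP-hard problem. Jackson proved that the 6-element Brandt monoid, viewed as a plain semigroup, is another example \cite{Jac15}, and recently he gave an example that is hard for the class DP \cite{Jac26}.

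Here we deal with a class that lies between groups and semigroups. An \emph{inverse semigroup} is, up to isomorphism, a set of partial one-to-one transformations closed under composition and inversion. We treat inverse semigroups as algebras with these two operations, and \emph{from now on, all identities and varieties refer to the signature} $\{\cdot,{}^{-1}\}$. The \emph{symmetric inverse monoid} $\I(\Omega)$ consists of all partial one-to-one transformations of a set $\Omega$. We write $\I_k$ for it when $|\Omega|=k$, and $\Sym_k$ for the group of units of $\I_k$. The \emph{Brandt monoid} $B_2^1$ is obtained from $\I_2$ by removing the transposition.

The hardness results for plain semigroups do not carry over to this setting, since the instances must be inverse semigroups and more identities are available. Kleiman \cite{Kle79} showed that $B_2^1$ has no finite identity basis, and Ka\v{d}ourek \cite{Kad91} found a structural criterion for membership in $\var B_2^1$. From this criterion, Jackson deduced that $\Memb(B_2^1)$ belongs to NP \cite[Proposition~8.3]{Jac15}, and he left the following open \cite[Problem~8.4]{Jac15}.

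\begin{problem}
\label{prob:jackson}
Is the membership problem for the inverse semigroup variety $\var B_2^1$ NP-complete?
\end{problem}

To our knowledge, no finite inverse semigroup has been shown to have a hard variety membership problem, and the doubly exponential upper bound has not been improved for inverse semigroups in general. (The recent work \cite{FSTW25} concerns a different problem, the membership of an element in an inverse subsemigroup given by generators.)

\subsection{Overview of main results}

All reductions in this paper are polynomial-time many-one reductions. An inverse semigroup is \emph{combinatorial} if it has no nontrivial subgroup. Our first result solves Problem~\ref{prob:jackson} in the affirmative and classifies all combinatorial generators.

\begin{theorem}
\label{thm:comb}
Let $S$ be a finite combinatorial inverse semigroup. If $B_2^1\in\var S$, then $\Memb(S)$ is NP-complete. Otherwise, $\Memb(S)$ is solvable in polynomial time.
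\end{theorem}

The second result gives the exact complexity when arbitrary subgroups are allowed.

\begin{theorem}
\label{thm:uniform}
It is PSPACE-complete to decide, given finite inverse semigroups $S$ and $T$, whether $T\in\var S$.
\end{theorem}

The maximum is attained already by fixed generators of the most classical kind.

\begin{theorem}
\label{thm:sym}
The problem $\Memb(\I_k)$ is solvable in polynomial time for $k\le2$, is NP-hard for $k\ge3$, and is PSPACE-complete for $k\ge29$.
\end{theorem}

\begin{remark}
Adding one element to $B_2^1$ thus turns an NP-complete problem into a tractable one. In particular, unless $\mathrm{P}=\mathrm{NP}$, the hardness in Theorem~\ref{thm:comb} does not extend to all finite inverse semigroups whose varieties contain $B_2^1$. It does extend in this way if $B_2^1$ is replaced with a certain 20-element monoid; see Theorem~\ref{thm:Q}.
\end{remark}

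All proofs rest on a membership criterion established in Sect.~\ref{sec:criterion}, where we also derive the upper bounds. Sects.~\ref{sec:cliques}--\ref{sec:pspace} contain three constructions, one for each lower bound, and the theorems are assembled in Sect.~\ref{sec:proofs}. For the standard facts about inverse semigroups used below, see \cite{Law98,Pet84}. Transformations act on the right.

\section{The conditions (C1) and (C2)}
\label{sec:criterion}

We represent inverse semigroups by labeled graphs, in the tradition of Munn \cite{Munn74} and Stephen \cite{Ste90}. Let $X$ be a finite alphabet. A \emph{letter} is an element of $X\cup X^{-1}$, and a \emph{word} is a string of letters. An \emph{inverse graph} $\Gamma$ over $X$ is a finite set $V$ of vertices on which each $x\in X$ acts as a partial one-to-one transformation; the letter $x^{-1}$ acts as the inverse transformation. The pairs $(p,px)$ with $x\in X$ are the \emph{edges} labeled $x$, and we require that every vertex be incident with an edge. Paths may traverse edges in both directions, so $pw=q$ means that the word $w$ labels a path from $p$ to $q$. Let $T(\Gamma)$ be the inverse subsemigroup of $\I(V)$ generated by the letters.

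The Wagner--Preston representation turns the multiplication table of a finite inverse semigroup $T$, in polynomial time, into an inverse graph $\Gamma$ with $V=X=T$ and $T(\Gamma)\cong T$. Conversely, if the size of $T(\Gamma)$ is polynomially bounded, its table can be computed from $\Gamma$ in polynomial time by closing the set of letters under multiplication.

Let $S$ be an inverse subsemigroup of $\I(\Omega)$, where $\Omega$ is finite and nonempty. Words act on $S^X\times\Omega$ by the rule $(\tau,s)w:=(\tau,s\tau(w))$, where the substitution $\tau\colon X\to S$ is extended to words as usual. Two nonempty words form an identity of $S$ if and only if they act on $S^X\times\Omega$ in the same way. For $p\in V$, let
\[
D_p:=\{d\in S^X\times\Omega\mid dw\text{ is defined for every word $w$ such that $pw$ is defined}\}.
\]

\begin{lemma}
\label{lem:D}
If $pw=q$, then $w$ maps $D_p$ bijectively onto $D_q$. Whether a given pair $(\tau,s)$ lies in $D_p$ can be decided in time polynomial in the sizes of $\Gamma$ and $\Omega$.
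\end{lemma}

\begin{proof}
If $d\in D_p$ and $qv$ is defined, then $pwv$ and hence $dwv$ are defined. Thus $D_pw\subseteq D_q$, and likewise $D_qw^{-1}\subseteq D_p$. For the second claim, list all pairs $(q,s')=(pw,s\tau(w))$ by a graph search in $V\times\Omega$. Then check, for each such pair and each letter $x$, that $s'\tau(x)$ is defined whenever $qx$ is.
\end{proof}

The next criterion plays for an arbitrary $S$ the role that Ka\v{d}ourek's criterion \cite[Theorem~2.3]{Kad91} plays for $B_2^1$.

\begin{proposition}
\label{prop:criterion}
The semigroup $T(\Gamma)$ lies in $\var S$ if and only if the following hold.
\begin{itemize}
\item[(C1)] If $px$ is undefined for a vertex $p$ and a letter $x$, then $dx$ is undefined for some $d\in D_p$.
\item[(C2)] If $pw=q\ne p$ for vertices $p,q$ and a word $w$, then $dw\ne d$ for some $d\in D_p$.
\end{itemize}
\end{proposition}

\begin{proof}
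Fix a vertex $p$. For each $d\notin D_p$, choose a word $v$ such that $pv$ is defined and $dv$ is not. Add to these words one letter defined at $p$, and let $e_p$ be the product of the words $vv^{-1}$ over all chosen $v$. Then $pe_p=p$, and $e_p$ acts on $S^X\times\Omega$ as the identity map of $D_p$. If (C1) fails for $p$ and $x$, then $S$ satisfies $e_pxx^{-1}\approx e_p$. If (C2) fails for $p$ and $w$, then $S$ satisfies $e_pw\approx e_p$. In both cases, the two sides act differently at the vertex $p$, so $T(\Gamma)\notin\var S$.

Conversely, assume (C1) and (C2). Let $u\approx v$ be an identity of $S$ over $X$, and let $pu=q$. Suppose that $pv$ is undefined, and write $v=v_1xv_2$, where $pv_1$ is defined and $pv_1x$ is not. By (C1) and Lemma~\ref{lem:D}, there is $d\in D_p$ such that $dv_1x$ is undefined. This is impossible because $dv=du$ is defined. Hence $pv=q'$ for some vertex $q'$. The word $u^{-1}v$ labels a path from $q$ to $q'$ and acts on $S^X\times\Omega$ as $u^{-1}u$, so it fixes $D_q$ pointwise. Now (C2) gives $q'=q$. By symmetry, $u$ and $v$ act on $V$ in the same way. Therefore $T(\Gamma)$ is a homomorphic image of the free object of $\var S$ over $X$.
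\end{proof}

Witnesses for the two conditions often come from morphisms. A \emph{morphism} from $\Gamma$ to $S$ is a pair of maps $\tau\colon X\to S$ and $\mu\colon V\to\Omega$ such that $\mu(px)=\mu(p)\tau(x)$ for every edge $(p,px)$. Then $(\tau,\mu(p))\in D_p$ for all $p$. So the morphism witnesses (C1) for $p$ and $x$ if $\mu(p)\tau(x)$ is undefined, and it witnesses (C2) for all paths from $p$ to $q$ if $\mu(p)\ne\mu(q)$.

A word is a \emph{law} of a group if all its values in that group equal 1.

\begin{lemma}
\label{lem:law}
For $S=\I_k$, the condition \textup{(C2)} holds if and only if no path with distinct ends is labeled by a law of\/ $\Sym_k$.
\end{lemma}

\begin{proof}
Every pair $(\rho,s)$ with $\rho\colon X\to\Sym_k$ lies in every set $D_p$, and a word that is not a law moves one of these pairs. Conversely, if $s\tau(w)$ is defined and differs from $s$, then extending each $\tau(x)$ to a permutation shows that $w$ is not a law.
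\end{proof}

\begin{proposition}
\label{prop:upper}
\emph{(1)} Given finite inverse semigroups $S$ and $T$, one can decide in polynomial space whether $T\in\var S$.

\emph{(2)} If $S$ is a finite combinatorial inverse semigroup, then $\Memb(S)$ belongs to NP.

\emph{(3)} The problem $\Memb(\I_2)$ is solvable in polynomial time.
\end{proposition}

\begin{proof}
We may assume that $T=T(\Gamma)$ and $S\subseteq\I(\Omega)$. By Lemma~\ref{lem:D}, the condition (C1) can be verified in nondeterministic polynomial time.

To handle (C2), fix distinct vertices $p,q$ in the same connected component. Using a spanning tree, compute a word $w_0$ with $pw_0=q$ and the labels $h_1,\dots,h_r$ of free generators of the fundamental group of $\Gamma$ at $p$. Each $h_i$ permutes $D_p$. Every word $w$ with $pw=q$ is equal in the free group to $hw_0$, where $h$ is a product of the words $h_i^{\pm1}$, and every such $hw_0$ labels a path from $p$ to $q$. Words that are equal in the free group agree wherever both are defined. Hence (C2) fails for some path from $p$ to $q$ if and only if
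\begin{equation}
\label{eq:perm}
\text{$w_0$ acts on $D_p$ as an element of the permutation group generated by $h_1,\dots,h_r$.}
\end{equation}

(1) We can check in polynomial space that $w_0$ maps $D_p$ to itself. If it does, \eqref{eq:perm} is an instance of the membership problem for permutation groups. This instance has exponential size, but each of its bits is computable in polynomial space. By a theorem of Babai, Luks, and Seress \cite{BLS87}, membership in a permutation group given by generators is in NC, and hence is decidable in polylogarithmic space. Running that algorithm and recomputing the bits of its input on demand, we decide \eqref{eq:perm} in polynomial space.

(2) The semigroup $S$ satisfies $x^n\approx x^{n+1}$ for some $n$, so each $h_i$ acts on $D_p$ trivially. Therefore \eqref{eq:perm} fails if and only if $dw_0\ne d$ for some $d\in D_p$, and one can guess $d$.

(3) Take $\Omega=\F_2$, so that each element of $\I_2$ is a restriction of a translation. By Lemma~\ref{lem:law}, (C2) fails for some path from $p$ to $q$ if and only if the vector of exponent sums of $w_0$ is, modulo 2, a linear combination of those of $h_1,\dots,h_r$.

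Now let $px$ be undefined, and let $\Gamma_p$ be the component of $p$. Consider the following linear system over $\F_2$ in the unknowns $\mu(q)$, $q\in\Gamma_p$, and $t(y)$, $y\in X$:
\[
\mu(qy)=\mu(q)+t(y)\ \text{ for all edges $(q,qy)$ of $\Gamma_p$},\qquad
\mu(q)=\mu(p)+1\ \text{ for all $q\in\Gamma_p\cap\dom x$}.
\]
Given a solution, let $\tau(y)$ be the translation by $t(y)$ for each $y$, and then remove $\mu(p)$ from the domain of $\tau(x)$. This yields a morphism of $\Gamma_p$ witnessing (C1) for $p$ and $x$. Conversely, suppose that $(\tau,s)\in D_p$ and $s\tau(x)$ is undefined. If $\Gamma_p\cap\dom x=\varnothing$, the system has the zero solution. Otherwise, the sets $\{s'\mid(\tau,s')\in D_q\}$, $q\in\Gamma_p$, have the same nonzero size by Lemma~\ref{lem:D}, and one of them lies in $\dom\tau(x)\subseteq\{s+1\}$. So they are singletons $\{\mu(q)\}$, which gives a solution. Thus both conditions reduce to linear algebra.
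\end{proof}

\section{The graphs $\Gamma(G,\mathscr E)$}
\label{sec:cliques}

Let $G$ be a finite simple graph with nonempty vertex set $W$, and let $\mathscr E$ be a family of nonempty cliques of $G$. A \emph{solution} of $(G,\mathscr E)$ is an independent set of $G$ that meets every member of $\mathscr E$.

The vertices of the inverse graph $\Gamma(G,\mathscr E)$ are all cliques of $G$, including the empty one, and its alphabet is $\{x_i\mid i\in W\}\cup\{y\}$. The letter $x_i$ sends a clique $A$ to $A\cup\{i\}$ if $i\notin A$ and $A\cup\{i\}$ is a clique, and is undefined otherwise. The letter $y$ acts as the identity map of $\mathscr E$. We write $T(G,\mathscr E)$ for $T(\Gamma(G,\mathscr E))$.

As in the reduction for plain semigroups in \cite{Jac15}, membership calls for a sufficiently rich supply of solutions.

\begin{lemma}
\label{lem:complete}
If each clique $A\notin\mathscr E$ is disjoint from some solution, then $T(G,\mathscr E)\in\var B_2^1$.
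\end{lemma}

\begin{proof}
Let $B_2^1$ act on $\{0,1\}$. Every independent set $J$ defines a morphism as follows: $\mu(A):=|A\cap J|$; if $i\in J$, then $\tau(x_i)$ is the map $0\mapsto1$ with domain $\{0\}$; all other elements of the alphabet are sent to the identity element.

The sets $J=\{i\}$ separate all cliques, which gives (C2). If $Ax_i^{-1}$ is undefined, then $i\notin A$, and $J=\{i\}$ witnesses (C1). If $Ax_i$ is undefined, then either $i\in A$, and we take $J=\{i\}$, or some $j\in A\setminus\{i\}$ is not adjacent to $i$, and we take $J=\{i,j\}$. Finally, if $Ay^{\pm1}$ is undefined, then $A\notin\mathscr E$. Take a solution $J$ disjoint from $A$. Since $\mu$ equals 1 on $\mathscr E$, we still have a morphism after restricting $\tau(y)$ to $\{1\}$, and it witnesses (C1) because $\mu(A)=0$.
\end{proof}

For the rest of this section, $S\subseteq\I(\Omega)$ is a finite combinatorial inverse semigroup. Choose $h\ge1$ such that $S$ satisfies $x^h\approx x^{h+1}$, and let $K:=h|S|$.

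\begin{lemma}
\label{lem:sound}
If $T(G,\mathscr E)\in\var S$, then there is a set $H\subseteq W$ that meets every member of $\mathscr E$ and has at most $K$ elements in every clique of $G$.
\end{lemma}

\begin{proof}
By (C1) for the vertex $\varnothing$ and the letter $y$, there is $(\tau,s)\in D_\varnothing$ such that $s\tau(y)$ is undefined. All points $s\tau(x_i)$ are defined; let $H:=\{i\in W\mid s\tau(x_i)\ne s\}$.

If $\{i_1,\dots,i_m\}\in\mathscr E$, then the word $x_{i_1}\cdots x_{i_m}y$ is defined at $\varnothing$, and hence at $(\tau,s)$. Since $s\tau(y)$ is undefined, some $\tau(x_{i_j})$ must move $s$, that is, $i_j\in H$.

If a clique has more than $K$ elements in $H$, then $h$ of these elements, say $i_1,\dots,i_h$, share the value $g=\tau(x_{i_j})$. The word $x_{i_1}\cdots x_{i_h}$ is defined at $\varnothing$, so $sg^h$ is defined. Then $sg^h=sg^{h+1}=(sg)g^h$, and as $g^h$ is one-to-one, $sg=s$. This contradicts $i_1\in H$.
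\end{proof}

We exploit the gap between the two lemmas by means of the Label Cover problem. An \emph{instance} of this problem consists of a finite set $U$ of variables, a finite set $L$ of labels, and a nonempty list of constraints $(u,v,\pi)$, where $u,v\in U$ are distinct and $\pi\colon L\to L$. A labeling $f\colon U\to L$ \emph{satisfies} such a constraint if $\pi(f(u))=f(v)$. The \emph{value} of the instance is the largest fraction of constraints satisfied by one labeling. We speak of an \emph{$(r,d)$-instance} if $|L|=r$ and each variable occurs in at most $d$ constraints. The passage from short lists of labels to a labeling at the end of the next proof is a standard device; see, e.g., \cite{AGH17}.

\begin{proposition}
\label{prop:lc}
Fix $r$ and $d$. From an $(r,d)$-instance one can construct in polynomial time a finite inverse semigroup $T$ with the following properties.

\emph{(1)} If the instance has value $1$, then $T\in\var B_2^1$.

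\emph{(2)} If $T\in\var S$, then the instance has value at least $1/(2K^2)$.
\end{proposition}

\begin{proof}
Let $G_0$ be the graph on $U\times L$ in which $(u,a)$ is adjacent to $(u,b)$ whenever $a\ne b$, and to $(v,b)$ whenever $\pi(a)\ne b$ for some constraint $(u,v,\pi)$. Let $\Theta$ be the set of pairs $\theta=(e,B)$, where $e=(u,v,\pi)$ is a constraint and $B\subseteq L$. Each such pair defines a clique
\[
E_\theta:=\{(u,a)\mid\pi(a)\notin B\}\cup\{(v,b)\mid b\in B\}
\]
of $G_0$. Let $N:=2^{r+1}K$. Take disjoint copies $G_1,\dots,G_N$ of $G_0$, and let $E_{\theta,j}$ be the copy of $E_\theta$ in $G_j$. To form the graph $G$, add for all $\theta\in\Theta$ and $1\le j\le N$ a \emph{spare} vertex $z_{\theta,j}$, adjacent precisely to the vertices of $E_{\theta,j}$ and to the vertices $z_{\theta,j'}$ with $j'\ne j$. Put
\[
\mathscr E:=\{E_{\theta,j}\cup\{z_{\theta,j}\}\mid\theta\in\Theta,\ 1\le j\le N\},\qquad T:=T(G,\mathscr E).
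\]
The degrees in $G$ are bounded by a constant $\delta$ depending only on $r,d,K$. Hence $G$ has polynomially many cliques, and the domain of each $x_i$ has at most $2^\delta$ elements. So every element of $T$ other than $y$ has rank at most $2^\delta$, and $T$ has polynomial size.

(1) If $f$ satisfies all constraints, then $J_0:=\{(u,f(u))\mid u\in U\}$ is an independent set of $G_0$ that meets every $E_\theta$. For an index $j$ and any independent set $J$ of $G_j$, let $J^*$ be the union of $J$, the copies of $J_0$ in all $G_{j'}$ with $j'\ne j$, and the set $\{z_{\theta,j}\mid J\cap E_{\theta,j}=\varnothing\}$. Then $J^*$ is a solution of $(G,\mathscr E)$. We verify the hypothesis of Lemma~\ref{lem:complete} for a clique $A\notin\mathscr E$.

If $A$ has no spare vertex, it lies in some $G_j$, and we take the empty set of $G_j$ for $J$. If $A$ has only spare vertices, we take a copy of $J_0$ for $J$, so that $J^*$ has no spare vertex. Otherwise, $A$ contains some $z_{\theta,j}$ and a vertex that is not spare. The latter lies in $E_{\theta,j}$ and so is adjacent to no $z_{\theta,j'}$ with $j'\ne j$. Hence $A\subseteq E_{\theta,j}\cup\{z_{\theta,j}\}$. As $A\notin\mathscr E$, there is $i\in E_{\theta,j}\setminus A$. This vertex is adjacent to all vertices of $A$, and we take $J=\{i\}$. In each case, $J^*\cap A=\varnothing$.

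(2) Take $H$ as in Lemma~\ref{lem:sound}, and let $m$ be the number of constraints. For each $\theta$, the vertices $z_{\theta,1},\dots,z_{\theta,N}$ form a clique, so $H$ contains at most $2^rmK$ spare vertices in total. Hence, for some $j$, it contains at most $2^rmK/N=m/2$ vertices of the form $z_{\theta,j}$. Fix this $j$, and call a constraint $e$ \emph{good} if $z_{(e,B),j}\notin H$ for all $B\subseteq L$. At least half of the constraints are good.

Let $H_u$ be the set of labels $a$ such that the copy of $(u,a)$ in $G_j$ lies in $H$; then $|H_u|\le K$. For a good constraint $e=(u,v,\pi)$ and $B:=\pi(H_u)$, the set $H$ meets $E_{(e,B),j}$. By the choice of $B$, it can do so only in the copy of a vertex $(v,b)$ with $b\in B$. Thus $\pi(H_u)\cap H_v\ne\varnothing$. Choose the labels $f(u)\in H_u$ independently and uniformly at random (and arbitrarily if $H_u=\varnothing$). Each good constraint is satisfied with probability at least $1/K^2$, whence the claim.
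\end{proof}

\section{The semigroups $T_{\mathcal H}$}
\label{sec:hyper}

Let $Q$ be the inverse submonoid of $\I(\F_3)$ that consists of the identity map and the restrictions of translations to subsets with at most two elements. It has 20 elements.

Let $\mathcal H$ be a 3-uniform hypergraph with vertex set $U$ and at least one hyperedge. We write each hyperedge as a triple $(u,v,w)$ in some fixed order. A \emph{coloring} of $\mathcal H$ assigns colors to the vertices so that no hyperedge is monochromatic. In the vector space over $\F_3$ with basis $U\cup\{t\}$, where $t$ is a new symbol, consider the sets
\begin{align*}
Y&:=\{t+u+v+w\mid(u,v,w)\in\mathcal H\},\\
V&:=\{0,t\}\cup U\cup\{u-v,\ u+v+w\mid(u,v,w)\in\mathcal H\}\cup Y.
\end{align*}
Let $T_{\mathcal H}\subseteq\I(V)$ consist of the identity map $1_Y$ of $Y$ and of all elements of rank at most 2 that are restrictions of translations. This is an inverse semigroup with $O(|V|^3)$ elements. We regard $V$ as an inverse graph over the alphabet $T_{\mathcal H}$.

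\begin{proposition}
\label{prop:hyper}
\emph{(1)} If $\mathcal H$ is $2$-colorable, then $T_{\mathcal H}\in\var Q$.

\emph{(2)} If $T_{\mathcal H}\in\var S$, where $S\subseteq\I(\Omega)$ and $\Omega$ is finite, then $\mathcal H$ is $2^{|\Omega|}$-colorable.
\end{proposition}

\begin{proof}
(1) Every linear functional $\mu$ gives a morphism to $Q$: if $x\in T_{\mathcal H}$ is a restriction of the translation by a vector $b$, let $\tau(x)$ be the restriction of the translation by $\mu(b)$ to $\mu(\dom x)$. Linear functionals separate vectors, so (C2) holds. For (C1), given a letter $x$ and a vertex $p\notin\dom x$, we need $\mu$ with $\mu(p)\notin\mu(\dom x)$.

If $|\dom x|\le2$, such a functional exists because the dual space is not a union of two proper subspaces. Let $\dom x=Y$. If $p\ne t$, then $p$ lies in the span of $U$, and the coefficient of $t$ serves as $\mu$. If $p=t$, let $\mu(t):=0$ and let $\mu$ agree on $U$ with a coloring by the colors 0 and 1. Then $\mu(Y)\subseteq\{1,2\}$.

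(2) By (C1), there is $(\tau,s)\in D_t$ such that $s\tau(1_Y)$ is undefined. For $p\in V$, let
\[
c(p):=\{s'\in\Omega\mid(\tau,s')\in D_p\}.
\]
If $p\in Y$, then $c(p)\subseteq\dom\tau(1_Y)$, so $c(p)\ne c(t)$. By Lemma~\ref{lem:D}, the equality $c(p)=c(q)$ implies $c(p+b)=c(q+b)$ whenever $p,q,p+b,q+b\in V$.

Suppose that $c(u)=c(v)=c(w)$ for a hyperedge $(u,v,w)$. Translating $v$ and $u$ by $-v$ gives $c(0)=c(u-v)$. Translating $v$ and $w$ by $u+v$ gives $c(u-v)=c(u+v+w)$. Translating $0$ and $u+v+w$ by $t$ now gives $c(t)=c(t+u+v+w)$, a contradiction. So $c$ is a coloring of $\mathcal H$ by subsets of $\Omega$.
\end{proof}

\section{The graphs $\Gamma_\Phi$}
\label{sec:pspace}

Throughout this section, $k\ge29$ is fixed. We identify the truth values `true' and `false' with $1$ and $-1$. Let $\Phi(\chi,\psi,\xi)$ be a Boolean formula in conjunctive normal form with three literals per clause, where $\chi$ and $\psi$ are $n$-tuples of variables. It defines the relation
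\[
R:=\{(\chi,\psi)\in\{\pm1\}^n\times\{\pm1\}^n\mid\Phi(\chi,\psi,\xi)\text{ is true for some }\xi\}.
\]
Fix also two distinct points $\chi^0,\chi^1\in\{\pm1\}^n$. We call them \emph{connected} if they lie in the same component of the undirected graph on $\{\pm1\}^n$ whose edges are the pairs in $R$. Our aim is to construct an inverse graph $\Gamma_\Phi$ such that $T(\Gamma_\Phi)\in\var\I_k$ if and only if $\chi^0$ and $\chi^1$ are connected.

We first express connectedness in terms of homomorphisms of a free group. Let $C$ be the group of invertible upper triangular $4\times4$-matrices over $\F_3$ whose upper left entry is 1. It acts faithfully on the 27 row vectors with first coordinate 1. Add two points, and let a matrix swap them if it acts as an odd permutation. In this way we regard $C$ as a group of \emph{even} permutations in $\Sym_k$.

Let $A:=\{a_1,\dots,a_n,\alpha,\beta\}$, and let $F$ be the free group on $A\cup\{\gamma_1,\dots,\gamma_m\}$; the number $m$ will be fixed in Lemma~\ref{lem:ineq}. We denote matrix units by $e_{ij}$ and put $[g,h]:=g^{-1}h^{-1}gh$. For $\chi,\psi\in\{\pm1\}^n$, define a homomorphism $\theta_{\chi\psi}\colon F\to C$ by
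\begin{gather*}
a_i\mapsto\diag(1,\chi_i,\psi_i,1),\qquad\alpha\mapsto1+e_{12}+e_{13},\qquad\beta\mapsto1+e_{24}-e_{34},\\
\gamma_j\mapsto\iota:=\diag(1,1,1,-1).
\end{gather*}
Let $\lambda:=\theta_{\chi^0\chi^1}$, and let $F_R$ be the intersection of the kernels of all $\theta_{\chi\psi}$ with $(\chi,\psi)\in R$.

\begin{lemma}
\label{lem:kernels}
\emph{(1)} If $\chi^0$ and $\chi^1$ are connected, then $\lambda(F_R)=\{1\}$.

\emph{(2)} Otherwise, $\lambda(w)=1+e_{14}$ for some word $w\in F_R$ over $A$.
\end{lemma}

\begin{proof}
Define homomorphisms $\theta_\chi\colon F\to\mathrm{GL}_3(\F_3)$ by
\[
a_i\mapsto\diag(1,\chi_i,1),\qquad\alpha\mapsto1+e_{12},\qquad\beta\mapsto1+e_{23},\qquad\gamma_j\mapsto\diag(1,1,-1).
\]
For $u\in F$, name the entries of $\theta_\chi(u)$ as on the left below; the entry $\varepsilon$ does not depend on $\chi$. We claim that $\theta_{\chi\psi}(u)$ is then given by the formula on the right:
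\begin{equation}
\label{eq:matrices}
\theta_\chi(u)=\begin{pmatrix}1&r_\chi&z_\chi\\0&d_\chi&s_\chi\\0&0&\varepsilon\end{pmatrix},\qquad
\theta_{\chi\psi}(u)=\begin{pmatrix}1&r_\chi&r_\psi&z_\chi-z_\psi\\0&d_\chi&0&s_\chi\\0&0&d_\psi&-s_\psi\\0&0&0&\varepsilon\end{pmatrix}.
\end{equation}
Indeed, the formula is true for the generators. Its right-hand side is multiplicative in $u$, as one sees from the rules
\begin{gather*}
r_\chi(uv)=r_\chi(v)+r_\chi(u)d_\chi(v),\qquad s_\chi(uv)=d_\chi(u)s_\chi(v)+s_\chi(u)\varepsilon(v),\\
z_\chi(uv)=z_\chi(v)+r_\chi(u)s_\chi(v)+z_\chi(u)\varepsilon(v).
\end{gather*}

(1) By \eqref{eq:matrices}, $\theta_{\chi\psi}(u)=1$ if and only if $\theta_\chi(u)=\theta_\psi(u)\in1+\F_3e_{13}$. For fixed $u$, this relation between $\chi$ and $\psi$ is symmetric and transitive. If it contains $R$, then it contains the pair of distinct connected points $(\chi^0,\chi^1)$.

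(2) For $P\subseteq\{1,\dots,n\}$, let $a_P:=\prod_{i\in P}a_i$ and $\chi_P:=\prod_{i\in P}\chi_i$. Then
\[
\theta_\chi([a_P^{-1}\alpha a_P,\beta])=[1+\chi_Pe_{12},\,1+e_{23}]=1+\chi_Pe_{13}.
\]
The monomials $\chi_P$ span the space of all functions $\{\pm1\}^n\to\F_3$. Let $f$ be the characteristic function of the component of $\chi^0$. A suitable product $w$ of powers of the above commutators then satisfies $\theta_\chi(w)=1+f(\chi)e_{13}$ for all $\chi$. By \eqref{eq:matrices}, we have $\theta_{\chi\psi}(w)=1+(f(\chi)-f(\psi))e_{14}$, and the claim follows.
\end{proof}

Next we single out the homomorphisms $\theta_{\chi\psi}$ with $(\chi,\psi)\in R$ by a system of inequations.

\begin{lemma}
\label{lem:ineq}
One can compute in polynomial time an alphabet $Z\supseteq A$ and nonempty reduced words $\ell_1,\dots,\ell_m$ over $Z$, each of length at most $4$, with the following properties.

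\emph{(1)} For each $(\chi,\psi)\in R$, there is $\rho\colon Z\to\Sym_k$ that agrees with $\theta_{\chi\psi}$ on $A$ and satisfies $\rho(\ell_j)\ne1$ for all $j$.

\emph{(2)} If $\rho\colon Z\to\Sym_k$ satisfies $\rho(\ell_j)\ne1$ for all $j$, then $\rho$ agrees on $A$ with $\eta\circ\theta_{\chi\psi}$ for some $(\chi,\psi)\in R$ and some automorphism $\eta$ of\/ $\Sym_k$.
\end{lemma}

\begin{proof}
The alphabet $Z$ consists of $A$, a symbol $y_g$ for each $g\in\Sym_k$, and a symbol for each variable of $\Phi$. Let $b_i$ and $b'_i$ be the symbols for $\chi_i$ and $\psi_i$. All words listed below are nontrivial in the free group, and we replace them with their reduced forms.

Begin with the words $y_gy_h^{-1}$ for $g\ne h$ and $y_gy_hy_l^{-1}$ for $l\ne gh$. Suppose that $\rho$ sends none of them to 1. The words of the first kind make $\eta\colon g\mapsto\rho(y_g)$ a bijection of $\Sym_k$. Those of the second kind then leave $\eta(gh)$ as the only possible value of $\eta(g)\eta(h)$. So $\eta$ is an automorphism, and after composing $\rho$ with $\eta^{-1}$, we may assume that $\rho(y_g)=g$ for all $g$. Conversely, these values satisfy all inequations listed so far.

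Now any condition $\rho(v)\in M$, where $M\subseteq\Sym_k$ and $v$ is a word of length at most 3 in the other symbols, can be imposed by adding the words $vy_g^{-1}$ with $g\notin M$. Fix a 5-cycle $\sigma$, and let $\kappa(i,j):=\diag(1,i,j,1)$ for $i,j\in\{\pm1\}$. We impose the following conditions.
\begin{itemize}
\item $\rho(\alpha)=1+e_{12}+e_{13}$, $\rho(\beta)=1+e_{24}-e_{34}$, and each $\rho(a_p)$ is one of the four matrices $\kappa(i,j)$.
\item The symbol of each variable of $\Phi$ takes a value $\sigma^i$ with $i\in\{\pm1\}$; we read $i$ as the truth value of the variable.
\item For each clause, the product of its three literals differs from $\sigma^{-3}$, where a negated variable is written as the inverse of its symbol.
\item $\rho(a_pb_p)\in\{\kappa(i,j)\sigma^i\mid i,j=\pm1\}$ and $\rho(a_pb'_p)\in\{\kappa(i,j)\sigma^j\mid i,j=\pm1\}$ for $1\le p\le n$.
\end{itemize}
The powers $\sigma^{\pm1},\sigma^{\pm3}$ are distinct, so the third condition says that $\Phi$ is true. The eight products $\kappa(i,j)\sigma^{\pm1}$ are distinct because $\sigma^2$ has order 5. So the fourth condition says that $\rho(a_p)=\kappa(\chi_p,\psi_p)$. Both claims follow.
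\end{proof}

Let $N:=2\cdot k!$. We need the fact that every even permutation is a product of exactly $N$ conjugates of any given nonidentity element of $\Sym_k$. To see this, let $\mathcal K$ be the conjugacy class of the element. Since $\mathcal K=\mathcal K^{-1}$, we have $1\in\mathcal K^2$, so the sets $\mathcal K^{2i}$ increase until they reach the normal subgroup generated by $\mathcal K^2$. This takes at most $k!$ steps. The subgroup is nontrivial and therefore contains the alternating group.

Let $X:=Z\cup\{t_{ji}\mid1\le j\le m,\ 1\le i\le N\}$, where the $t_{ji}$ are new symbols, and let
\[
\widehat\gamma_j:=(t_{j1}\ell_jt_{j1}^{-1})(t_{j2}\ell_jt_{j2}^{-1})\cdots(t_{jN}\ell_jt_{jN}^{-1}).
\]
For $u\in F$, the word $\widehat u$ over $X$ is obtained from $u$ by substituting $\widehat\gamma_j$ for each $\gamma_j$.

Like the semigroups in Ka\v{d}ourek's work on the finite basis problem \cite{Kad03}, ours come from paths that spell prescribed words. Let $\Delta$ be the graph consisting of a base vertex $o$, a loop at $o$ for each element of $A$, and a simple cycle through $o$ labeled $\widehat\gamma_j$ for each $j$; distinct cycles share only $o$. Then $\Delta$ is an inverse graph over $X$. We identify its fundamental group at $o$ with $F$, so that the label of a closed path representing $u\in F$ is freely equal to $\widehat u$.

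The subpaths corresponding to the displayed occurrences of the words $\ell_j$ are called \emph{cores}. The vertices outside the cores, including $o$, are called \emph{junctions}. Each $t_{ji}$ labels exactly two edges, which lead to the two ends of a core from the two neighboring junctions. Every edge with a label in $Z$ either lies in a core or is a loop at $o$.

\begin{lemma}
\label{lem:delta}
For $\Gamma=\Delta$ and $S=\I_k$, all instances of \textup{(C1)} and \textup{(C2)} are witnessed by morphisms.
\end{lemma}

\begin{proof}
Call a map $\mu$ from the vertices of $\Delta$ to a set of at most $k$ colors \emph{admissible} if, for any two edges with the same label, their sources have equal colors exactly when their targets do. Such a map is part of a morphism $(\tau,\mu)$ to $\I_k$ with $\dom\tau(x)=\mu(\dom x)$ for all letters $x$.

The \emph{basic} map gives color 0 to all junctions and color 1 to all other vertices. It is admissible. We may modify it by choosing two cores on one cycle, giving their vertices new pairwise distinct colors, and giving color 2 to the junctions on the arc between these cores that avoids $o$. The modified map uses at most 13 colors and is again admissible. Indeed, the two edges labeled $t_{ji}$ have differently colored sources if and only if their core was chosen, and the same is true of their targets. An edge with a label in $Z$ has either both ends of color 0, or both ends of color 1, or both ends of colors used nowhere else.

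For each vertex $p\ne o$, some modified map gives $p$ a color used nowhere else: choose the core containing $p$ and any other core on its cycle or, if $p$ is a junction, the two neighboring cores. This settles (C2), and also (C1) at all vertices $p\ne o$. Let $ox$ be undefined. If $x$ is not of the form $t_{ji}$, then $\dom x$ lies in the cores, and the basic map works. If $x=t_{ji}$, then $1<i<N$. Choosing the first and the last core of the $j$th cycle gives color 2 to $\dom x$ and color 0 to $o$.
\end{proof}

Assign weights in $C$ to the edges of $\Delta$. The loop labeled $a\in A$ has weight $\lambda(a)$, the first edge of each cycle $\widehat\gamma_j$ has weight $\iota$, and all other edges have weight 1. The vertices of $\Gamma_\Phi$ are the pairs $(p,g)$, where $p$ is a vertex of $\Delta$ and $g\in C$. For $x\in X$, the vertex $(p,g)x$ is defined if and only if $px$ is, and it equals $(px,g\omega)$, where $\omega$ is the weight of the edge $(p,px)$ labeled $x$. Thus a closed path of $\Delta$ at $o$ that represents $u\in F$ lifts to a path from $(o,g)$ to $(o,g\lambda(u))$.

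\begin{proposition}
\label{prop:pspace}
The semigroup $T(\Gamma_\Phi)$ can be constructed in polynomial time. It lies in $\var\I_k$ if and only if $\chi^0$ and $\chi^1$ are connected.
\end{proposition}

\begin{proof}
The graph $\Gamma_\Phi$ has polynomial size, so for the first claim it suffices to bound the size of $T(\Gamma_\Phi)$. Words involving some $t_{ji}$ have rank at most $2|C|$, and hence give polynomially many elements. Let $v$ be a nonempty word over $Z$. On $\{o\}\times C$ it acts either as the empty map or as a multiplication by an element of $C$, and over the other junctions it is undefined. Its action over the cores is either empty or determined by its birooted Munn tree, which then embeds in a core and so has at most 4 edges. There are $O(|Z|^4)$ such trees. This gives the required bound.

Compose the morphisms of Lemma~\ref{lem:delta} with the projection $\Gamma_\Phi\to\Delta$. We see that $\Gamma_\Phi$ satisfies (C1), and that (C2) holds for every path whose ends lie over distinct vertices of $\Delta$. A path with distinct ends over the same vertex projects to a closed path of weight other than 1, and we can conjugate that path to a closed path at $o$. Conjugation and free reduction do not affect the property of being a law. By Proposition~\ref{prop:criterion} and Lemma~\ref{lem:law}, we conclude that $T(\Gamma_\Phi)\in\var\I_k$ if and only if
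\begin{equation}
\label{eq:goal}
\lambda(u)=1\ \text{ for every $u\in F$ such that $\widehat u$ is a law of $\Sym_k$}.
\end{equation}

Suppose that $\chi^0$ and $\chi^1$ are connected, and let $\widehat u$ be a law. For $(\chi,\psi)\in R$, take $\rho$ as in Lemma~\ref{lem:ineq}(1). Since $\rho(\ell_j)\ne1$ and $\iota$ is an even permutation, we can extend $\rho$ to the symbols $t_{ji}$ so that $\rho(\widehat\gamma_j)=\iota$ for all $j$. Then $\theta_{\chi\psi}(u)=\rho(\widehat u)=1$. Thus $u\in F_R$, and $\lambda(u)=1$ by Lemma~\ref{lem:kernels}(1). So \eqref{eq:goal} holds.

Suppose that $\chi^0$ and $\chi^1$ are not connected. Take $w$ as in Lemma~\ref{lem:kernels}(2), and let
\[
u:=[\dots[[w,\gamma_1],\gamma_2],\dots,\gamma_m].
\]
(Commutators that vanish together with any of their entries are a classical source of laws of finite groups; see \cite[Chapter~5]{Neu67}.) The element $\zeta:=\lambda(w)=1+e_{14}$ has order 3 and is inverted by $\iota$. Hence $[\zeta,\iota]=\zeta^{-2}=\zeta$, and $\lambda(u)=\zeta\ne1$. On the other hand, consider any $\rho\colon X\to\Sym_k$. If $\rho(\ell_j)=1$ for some $j$, then $\rho(\widehat\gamma_j)=1$. Otherwise, $\rho(w)=1$ by Lemma~\ref{lem:ineq}(2), because $w$ is a word over $A$ that lies in $F_R$. In both cases, $\rho(\widehat u)=1$. So $\widehat u$ is a law, and \eqref{eq:goal} fails.
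\end{proof}

\section{Proofs of main results}
\label{sec:proofs}

We use two known hardness results. The first follows from the PCP theorem \cite{ALMSS98} and Raz's parallel repetition theorem \cite{Raz98}; for the version with bounded occurrences, see Feige \cite[Section~2]{Fei98}.

\begin{lemma}
\label{lem:raz}
For each $\varepsilon>0$, there are $r$ and $d$ such that it is NP-hard to distinguish $(r,d)$-instances of Label Cover of value $1$ from those of value at most $\varepsilon$.
\end{lemma}

The second is due to Dinur, Regev, and Smyth \cite{DRS05}.

\begin{lemma}
\label{lem:drs}
For each $c\ge2$, it is NP-hard to distinguish $2$-colorable $3$-uniform hypergraphs from $3$-uniform hypergraphs that are not $c$-colorable.
\end{lemma}

We start with a result that puts no restriction on subgroups.

\begin{theorem}
\label{thm:Q}
If $S$ is a finite inverse semigroup and $Q\in\var S$, then $\Memb(S)$ is NP-hard.
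\end{theorem}

\begin{proof}
Let $S\subseteq\I(\Omega)$ and $c:=2^{|\Omega|}$. By Proposition~\ref{prop:hyper}, the semigroup $T_{\mathcal H}$ lies in $\var Q\subseteq\var S$ if $\mathcal H$ is 2-colorable, and it lies outside $\var S$ if $\mathcal H$ is not $c$-colorable. Now apply Lemma~\ref{lem:drs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comb}]
Suppose that $B_2^1\notin\var S$. By the classification in \cite[Section~XII.4]{Pet84}, $\var S$ is then the trivial variety, the variety of semilattices, or the variety generated by the 5-element Brandt semigroup, and each of these is finitely based. So $\Memb(S)$ is solvable in polynomial time.

Suppose that $B_2^1\in\var S$. By Proposition~\ref{prop:upper}(2), $\Memb(S)$ belongs to NP. Let $K$ be the constant associated with $S$ in Sect.~\ref{sec:cliques}, and take $r$ and $d$ from Lemma~\ref{lem:raz} for $\varepsilon:=1/(3K^2)$. Proposition~\ref{prop:lc} sends $(r,d)$-instances of value 1 to members of $\var B_2^1\subseteq\var S$, and those of value at most $\varepsilon$ to semigroups outside $\var S$. Hence $\Memb(S)$ is NP-hard.
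\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
The variety $\var\I_1$ is defined by $x^2\approx x$, and the case $k=2$ is Proposition~\ref{prop:upper}(3). For $k\ge3$, the monoid $Q$ embeds in $\I_k$, so Theorem~\ref{thm:Q} applies.

Let $k\ge29$. By Proposition~\ref{prop:upper}(1), $\Memb(\I_k)$ belongs to PSPACE. For hardness, we use the standard encoding of space-bounded computations. Every language in PSPACE is accepted by a deterministic machine that works in polynomial space and has, for each input length, a unique accepting configuration. We may assume that this configuration has no successor and is not initial. Given an input, encode the configurations by elements of $\{\pm1\}^n$, and let $\chi^0$ and $\chi^1$ encode the initial and the accepting one. The one-step relation $R$ is recognized by a circuit computable in polynomial time. Introducing a variable for each gate, we obtain a formula $\Phi$ that defines $R$ as in Sect.~\ref{sec:pspace}.

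Since each point has at most one successor and $\chi^1$ has none, the component of $\chi^1$ consists exactly of the configurations from which the machine accepts. So the input is accepted if and only if $\chi^0$ and $\chi^1$ are connected. By Proposition~\ref{prop:pspace}, this happens if and only if $T(\Gamma_\Phi)\in\var\I_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
The upper bound is Proposition~\ref{prop:upper}(1), and the lower bound follows from Theorem~\ref{thm:sym} by taking $S=\I_{29}$.
\end{proof}

\begin{remark}
The number 29 is merely the degree in which we realized the group $C$ by even permutations. For $3\le k\le28$, our results show that $\Memb(\I_k)$ is NP-hard and belongs to PSPACE; we do not know its exact complexity.
\end{remark}

\end{document}
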